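\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\p}{\varphi}
\newcommand{\hb}{\hat\beta}
\newcommand{\hl}{\hat\lambda^D}
\newcommand{\hf}{\hat f^D}
\newcommand{\normu}[1]{\|#1\|_{\ell_1}}
\newcommand{\normd}[1]{\|#1\|_{\ell_2}}
\newcommand{\norminf}[1]{\|#1\|_{\ell_\infty}}

\title{Adaptive Dantzig density estimation: a short proof\\ of the oracle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the adaptive Dantzig density estimator of Bertin, Le Pennec and
Rivoirard. We give a short, self-contained proof of their main theorem, an oracle
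inequality with leading constant one under a local assumption on the dictionary. The
difficulty is to show that the data-driven constraint holds with high probability. We do
so by differentiating a product and applying one inequality for the logarithm. No
concentration inequality is quoted, and the empirical variance is never compared with the
true one. The estimator and the oracle bound are unchanged. The failure probability
improves from $C_1(\varepsilon,\delta,\gamma)M^{1-\gamma/(1+\varepsilon)}$ to
$2M^{1-\gamma}$, and no relation between the dictionary size $M$ and the sample size is
needed.
\end{abstract}

\section{Introduction}

The Lasso \cite{tib} and the Dantzig selector \cite{candes} are the two standard $\ell_1$
methods for sparse estimation. In the linear model $Y=A\lambda_0+\xi$, the second one
selects a vector of least $\ell_1$ norm in the set
\[
\{\lambda:\ \norminf{A^T(A\lambda-Y)}\le\eta\}.
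\]
Its analysis has two parts. One first shows that $\eta$ dominates the noise with high
probability. On that event, a deterministic argument turns a condition on the Gram matrix
into an oracle inequality. This scheme is developed for regression in
\cite{candes,bickel}, and the Lasso is studied for densities in \cite{bunea,geer}.

Bertin, Le Pennec and Rivoirard \cite{blr} brought the Dantzig selector to density
estimation. They replace $\eta$ by thresholds computed from empirical variances, so that no
bound on the density is required. The deterministic part of their proof is short, but the
probabilistic part is not. It applies Bernstein's inequality to the empirical mean and to
the main term of the empirical variance. It then controls the remainder by an exponential
inequality for degenerate $U$-statistics, solves a quadratic inequality, and absorbs the
error terms for large $n$.

Empirical Bernstein inequalities \cite{ams,mp} avoid the $U$-statistic, but they keep the
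two-step structure: one deviation bound involves the true variance, and a second one
estimates that variance. Their constants also do not fit the thresholds of \cite{blr}, as
we explain in Section~\ref{def}.

A different approach starts from the maximum over $\theta$ of a product
$\prod_i(1+\theta Y_i)$ with centered $Y_i$. Orabona and Jun \cite{oj} bound this maximum
through the regret of a portfolio algorithm, and they obtain an empirical Bernstein
inequality by bounding the logarithm from below. Their result is uniform in time and loses
a factor of order $\sqrt n$ in probability, which is too much here when $M=n$ and the
tuning constant $\gamma$ is close to $1$. Wang and Zhao \cite{wz} and Gaffke \cite{gaffke}
conjectured that no factor is lost at a fixed sample size. Ming, Ramdas, Shen, Wang and
Waudby-Smith \cite{ming} recently proved this, in a stronger form. They show that the
normalized elementary symmetric polynomials of the $1+Y_i$ form a demi-supermartingale,
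establish Ville's inequality for such processes, and write the product as a binomial
average of these polynomials. Related finite-sample tests are studied in \cite{ming2,zd}.

\subsection{Goals and results}

Our goal is to prove the main result of \cite{blr}, their Theorem~2, in full and from first
principles. The proof has three steps.
\begin{enumerate}
\item We prove the maximal inequality for the product (Lemma~\ref{maximal}) by stopping it
at a first passage in $\theta$ and checking the sign of its mean derivative. The statement
is due to \cite{ming}. So is the idea of exploiting the monotonicity of a first-passage
indicator in this problem, which goes back to the demimartingale inequalities of Newman
and Wright \cite{nw}. What we add is that the idea applies directly in the variable
$\theta$, so that the symmetric polynomials and the auxiliary process disappear.
\item We expand the logarithm of the product around the \emph{empirical} mean. This gives
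at once an empirical Bernstein inequality (Lemma~\ref{eb}) whose radius is smaller than the
thresholds of \cite{blr}. Bounding the logarithm from below is a familiar step, see
\cite{oj}. The bound we use is a logarithmic form of the inequality of Cartwright and Field
\cite{cf} between arithmetic and geometric means.
\item We finish with the deterministic argument of \cite{blr}, which follows
\cite{candes,bickel}. It is condensed here, but it is not new.
\end{enumerate}
Compared with the two-step proofs, this removes Bernstein's inequality, the deviation bound
for the variance and the quadratic inequality linking them. There is also no asymptotic
step. We do not revisit the calibration lower bound of \cite{blr}, nor their sufficient
conditions for the local assumption.

\subsection{Outline}

Section~\ref{def} defines the estimator and states the concentration result.
Section~\ref{results} states the oracle inequality. The proofs are in
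Section~\ref{proofs}, and the main theorem uses only Sections~\ref{proof1}
and~\ref{proof2}.

\section{The Dantzig estimator and its constraint}\label{def}

Let $n,M\ge2$ and let $X_1,\dots,X_n$ be independent with density $f_0$. We take
$f_0\in\mathbb L_2$, since otherwise both sides of the oracle inequality are infinite. The
dictionary consists of functions $\p_1,\dots,\p_M$ with $\|\p_m\|_2=1$ and
$B_m=\|\p_m\|_\infty<\infty$. Its Gram matrix is $G=(\langle\p_m,\p_{m'}\rangle)_{m,m'}$,
and $f_\lambda=\sum_m\lambda_m\p_m$ for $\lambda\in\R^M$. Put
\[
\beta_{0,m}=\langle f_0,\p_m\rangle,\qquad
\hb_m=\frac1n\sum_{i=1}^n\p_m(X_i),
\]
\[
\hat\sigma_m^2=\frac1{n(n-1)}\sum_{j<i}\big(\p_m(X_i)-\p_m(X_j)\big)^2
=\frac1{n-1}\sum_{i=1}^n\big(\p_m(X_i)-\hb_m\big)^2 .
\]
Fix $\gamma>1$ and write $t=\gamma\log M/n$. The thresholds of \cite{blr} form the vector
$\eta_\gamma$ with coordinates
\begin{equation}\label{eta}
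\eta_{\gamma,m}=\tilde\sigma_m\sqrt{2t}+\frac23B_mt,
\qquad\text{where}\qquad
\tilde\sigma_m^2=\hat\sigma_m^2+2B_m\hat\sigma_m\sqrt{2t}+8B_m^2t .
\end{equation}
The estimator is $\hf=f_{\hl}$, where $\hl$ is any minimizer of $\normu{\lambda}$ under the
constraint
\begin{equation}\label{constraint}
|(G\lambda)_m-\hb_m|\le\eta_{\gamma,m},\qquad m=1,\dots,M.
\end{equation}

Since $\tilde\sigma_m$ lies between $\hat\sigma_m+B_m\sqrt{2t}$ and
$\hat\sigma_m+2B_m\sqrt{2t}$, we always have
\begin{equation}\label{sandwich}
\hat\sigma_m\sqrt{2t}+\frac83B_mt\ \le\ \eta_{\gamma,m}\ \le\
\hat\sigma_m\sqrt{2t}+\frac{14}3B_mt .
\end{equation}
For variables in $[-B_m,B_m]$, the inequalities of \cite{ams} and \cite{mp} have second
terms $6B_mt$ and $\frac{14n}{3(n-1)}B_mt$. Their radii are therefore not dominated by
$\eta_{\gamma,m}$. The next theorem has second term $2B_mt$.

\begin{Th}\label{conc}
The event
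\[
\Omega=\Big\{|\hb_m-\beta_{0,m}|\le\hat\sigma_m\sqrt{2t}+2B_mt\ \text{ for all }m\Big\}
\]
has probability at least $1-2M^{1-\gamma}$. On $\Omega$, we have
$|\hb_m-\beta_{0,m}|<\eta_{\gamma,m}$ for all $m$.
\end{Th}

Let $f_{\lambda_0}$ be the orthogonal projection of $f_0$ on the span of the dictionary.
Then $(G\lambda_0)_m=\beta_{0,m}$, so $\lambda_0$ satisfies \eqref{constraint} on $\Omega$.
The feasible set is then closed and nonempty, and $\hl$ exists.

Theorem~1 of \cite{blr} also compares the thresholds with the true variances
$\sigma_{0,m}^2=\mathrm{Var}(\p_m(X_1))$. The oracle inequality does not depend on this
comparison, but it explains the size of the bound, so we recover it as well.

\begin{Prop}\label{size}
With probability at least $1-4M^{1-\gamma}$, for all $m$,
\[
\sigma_{0,m}\sqrt{8t/7}+\frac23B_mt\ \le\ \eta_{\gamma,m}\ \le\
4\sigma_{0,m}\sqrt t+10B_mt .
\]
\end{Prop}

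\section{The main result under local assumptions}\label{results}

For $J\subset\{1,\dots,M\}$, let $\lambda_J$ be obtained from $\lambda$ by setting to zero
the coordinates in the complement $J^c$. A nonempty set $J_0$ satisfies the \emph{local
assumption} with constants $\kappa_{J_0},\mu_{J_0}>0$ if
\begin{equation}\label{LA}
\|f_\lambda\|_2\ge\kappa_{J_0}\normd{\lambda_{J_0}}
-\mu_{J_0}\big(\normu{\lambda_{J_0^c}}-\normu{\lambda_{J_0}}\big)_+
\qquad\text{for all }\lambda\in\R^M. \tag{LA}
\end{equation}

\begin{Th}\label{main}
On $\Omega$, hence with probability at least $1-2M^{1-\gamma}$, the following holds for
every $J_0$ satisfying \eqref{LA} and every $\beta>0$:
\begin{multline*}
\|\hf-f_0\|_2^2\le\inf_{\lambda\in\R^M}\bigg\{\|f_\lambda-f_0\|_2^2
+\beta\,\frac{\Lambda(\lambda,J_0^c)^2}{|J_0|}
\bigg(1+\frac{2\mu_{J_0}\sqrt{|J_0|}}{\kappa_{J_0}}\bigg)^2\\
+16|J_0|\bigg(\frac1\beta+\frac1{\kappa_{J_0}^2}\bigg)\norminf{\eta_\gamma}^2\bigg\},
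\end{multline*}
where
\[
\Lambda(\lambda,J_0^c)=\normu{\lambda_{J_0^c}}
+\frac12\big(\normu{\hl}-\normu{\lambda}\big)_+ .
\]
\end{Th}

Theorem~2 of \cite{blr} asserts the same inequality with probability at least
$1-C_1(\varepsilon,\delta,\gamma)M^{1-\gamma/(1+\varepsilon)}$ for each $\varepsilon>0$,
assuming $n\le M\le\exp(n^\delta)$ with $\delta<1$. Theorem~\ref{main} implies it, with
$C_1=2$.

Because $\Omega$ does not depend on $J_0$, one may also minimize over all sets satisfying
\eqref{LA}. This is the form used in \cite{blr} under global assumptions on the dictionary.
Moreover, the proof uses only that $\hl$ satisfies \eqref{constraint}. It thus applies also
to the weighted Lasso of \cite{blr}, whose first-order conditions imply
\eqref{constraint}, with the Lasso coefficients in place of $\hl$.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{conc}}\label{proof1}

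\begin{Lemma}\label{maximal}
Let $Y_1,\dots,Y_n\ge-1$ be independent with mean zero, and let
$L(\theta)=\prod_{i=1}^n(1+\theta Y_i)$. For every $K>1$,
\[
\P\Big(\max_{[0,1]}L\ge K\Big)\le\frac1K .
\]
\end{Lemma}

\begin{proof}
Let $\tau$ be the first $\theta\in[0,1]$ with $L(\theta)=K$, and $\tau=1$ if there is none.
Let $I_\theta$ be the indicator of $\{\max_{[0,\theta]}L<K\}$. Since $L$ is a polynomial,
nonnegative on $[0,1]$, with $L(0)=1$,
\begin{equation}\label{stop}
K\,\indic_{\{\max_{[0,1]}L\ge K\}}\le L(\tau)
=1+\int_0^1\sum_{i=1}^n Y_iI_\theta\prod_{j\ne i}(1+\theta Y_j)\,d\theta .
\end{equation}
Fix $\theta$ and $i$, and condition on $(Y_j)_{j\ne i}$. All factors of $L$ are nonnegative
on $[0,1]$, so increasing $Y_i$ cannot decrease $L$ anywhere on this interval. Hence
$I_\theta=g(Y_i)$ for a nonincreasing function $g$, and
\[
Y_iI_\theta=Y_i\,g(Y_i)\le Y_i\,g(0).
\]
The right-hand side has conditional mean zero. Every term of the sum in \eqref{stop}
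therefore has expectation at most zero. These terms are dominated by the integrable
variable $\prod_j(1+|Y_j|)$, so Fubini's theorem gives $\E L(\tau)\le1$.
\end{proof}

\begin{Lemma}\label{eb}
Let $Z_1,\dots,Z_n\ge0$ be independent with common mean $a<\infty$. Put
$\bar Z=\frac1n\sum_iZ_i$ and $V=\frac1n\sum_i(Z_i-\bar Z)^2$. For every $t>0$, with
probability at least $1-e^{-nt}$,
\[
\bar Z-a\le\sqrt{2tV}+t\bar Z .
\]
\end{Lemma}

\begin{proof}
If $a=0$, all the $Z_i$ vanish almost surely. Otherwise, apply Lemma~\ref{maximal} with
$Y_i=Z_i/a-1$ and $K=e^{nt}$. For $r>0$ and $\theta=a/(r+a)$ we have
$1+\theta Y_i=(r+Z_i)/(r+a)$. So, with probability at least $1-e^{-nt}$,
\begin{equation}\label{allr}
\frac1n\sum_{i=1}^n\log\frac{r+Z_i}{r+a}\le t\qquad\text{for all }r>0 .
\end{equation}
For $x,y\ge r$,
\[
\frac{x-y}y-\log\frac xy=\int_y^x\frac{w-y}{wy}\,dw\le\frac{(x-y)^2}{2ry}.
\]
Take $x=r+Z_i$ and $y=r+\bar Z$, and average over $i$. The linear term cancels. Together
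with \eqref{allr} and $\log w\ge1-1/w$, this gives
\[
t\ \ge\ \log\frac{r+\bar Z}{r+a}-\frac V{2r(r+\bar Z)}
\ \ge\ \frac{\bar Z-a-V/(2r)}{r+\bar Z}.
\]
Thus $\bar Z-a\le t\bar Z+tr+V/(2r)$ for all $r>0$. The infimum of $tr+V/(2r)$ over $r>0$
is $\sqrt{2tV}$.
\end{proof}

To prove Theorem~\ref{conc}, apply Lemma~\ref{eb} to $Z_i=B_m\pm\p_m(X_i)$, for both signs
and all $m$. Here
\[
\bar Z-a=\pm(\hb_m-\beta_{0,m}),\qquad \bar Z\le2B_m,\qquad
V=\frac{n-1}n\,\hat\sigma_m^2\le\hat\sigma_m^2 .
\]
Each of the $2M$ inequalities fails with probability at most $e^{-nt}=M^{-\gamma}$, so
$\P(\Omega)\ge1-2M^{1-\gamma}$. The last assertion follows from the lower bound in
\eqref{sandwich}. \qed

\subsection{Proof of Theorem \ref{main}}\label{proof2}

We work on $\Omega$. Fix $J_0$, $\beta$ and $\lambda$, and abbreviate $\kappa_{J_0}$,
$\mu_{J_0}$ and $\Lambda(\lambda,J_0^c)$ to $\kappa$, $\mu$ and $\Lambda$. Put
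\[
s=|J_0|,\qquad h=\norminf{\eta_\gamma},\qquad \Delta=\hl-\lambda,\qquad x=\|f_\Delta\|_2 .
\]
By \eqref{constraint} and Theorem~\ref{conc},
$|\langle\hf-f_0,\p_m\rangle|=|(G\hl)_m-\beta_{0,m}|\le2h$ for all $m$. Hence
\begin{equation}\label{basic}
\|\hf-f_0\|_2^2-\|f_\lambda-f_0\|_2^2
=2\langle\hf-f_0,f_\Delta\rangle-x^2\le4h\normu{\Delta}-x^2 .
\end{equation}
The triangle inequality, applied on $J_0^c$ and on $J_0$, gives
\[
\normu{\Delta_{J_0^c}}-\normu{\Delta_{J_0}}
\le\normu{\hl}-\normu{\lambda}+2\normu{\lambda_{J_0^c}}\le2\Lambda .
\]
So \eqref{LA} yields $\kappa\normd{\Delta_{J_0}}\le x+2\mu\Lambda$, and by the
Cauchy--Schwarz inequality
\[
\normu{\Delta}\le2\sqrt s\,\normd{\Delta_{J_0}}+2\Lambda\le\frac{2\sqrt s}\kappa\,x+2D,
\qquad\text{where }D=\Lambda\Big(1+\frac{2\mu\sqrt s}\kappa\Big).
\]
The right-hand side of \eqref{basic} is therefore at most
\[
\Big(\frac{8h\sqrt s}\kappa\,x-x^2\Big)+8hD
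\ \le\ \frac{16sh^2}{\kappa^2}+\frac{\beta D^2}s+\frac{16sh^2}\beta ,
\]
by two uses of $2uv\le u^2+v^2$. Taking the infimum over $\lambda$ completes the proof.
\qed

\subsection{Proof of Proposition \ref{size}}

Fix $m$ and drop it from the notation. Put $d=|\hb-\beta_0|\le2B$ and
\[
S=\frac1n\sum_{i=1}^n\big(\p(X_i)-\beta_0\big)^2=\frac{n-1}n\,\hat\sigma^2+d^2 .
\]
The variables $W_i=(\p(X_i)-\beta_0)^2/(4B^2)$ lie in $[0,1]$. By convexity,
\[
\E e^{\pm W_i}\le1+(e^{\pm1}-1)\E W_i\le\exp\big((e^{\pm1}-1)\sigma_0^2/(4B^2)\big).
\]
Markov's inequality for $\exp(\pm\sum_iW_i)$ shows that, with probability at least
$1-2M^{-\gamma}$,
\begin{equation}\label{S}
(1-e^{-1})\sigma_0^2-4B^2t\le S\le(e-1)\sigma_0^2+4B^2t .
\end{equation}
With probability at least $1-4M^{1-\gamma}$, the event $\Omega$ occurs and \eqref{S} holds
for all $m$. In that case $d^2\le2Bd\le2B\hat\sigma\sqrt{2t}+4B^2t$, so by \eqref{eta}
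\[
\tilde\sigma^2\ge\hat\sigma^2+d^2+4B^2t\ge S+4B^2t\ge(1-e^{-1})\sigma_0^2
\ge\frac47\sigma_0^2 .
\]
This gives the lower bound. For the upper bound, $\hat\sigma^2\le2S$, \eqref{sandwich} and
\eqref{S} give
\[
\eta_\gamma\le2\sqrt{tS}+\frac{14}3Bt\le2\sigma_0\sqrt{(e-1)t}+\frac{26}3Bt
\le4\sigma_0\sqrt t+10Bt .
\tag*{\qedsymbol}
\]

\end{document}
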